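\documentclass[11pt, reqno]{amsart}

\usepackage{amssymb}
\usepackage{enumitem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\orb}{\mathrm{orb}}
\newcommand{\NW}{\mathrm{NW}}
\newcommand{\NE}{\mathrm{NE}}
\newcommand{\SW}{\mathrm{SW}}
\newcommand{\SE}{\mathrm{SE}}
\newcommand{\E}{\mathrm{E}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Bridge numbers and $\pi$-domination of arborescent links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $\pi$-orbifold group of a link is the quotient of the link group by the squares of the meridians.
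Boileau, Kitano, and Nozaki asked whether the bridge number is the least number of meridians generating this group, which is a strong form of the meridional rank conjecture of Cappell and Shaneson.
We prove this for every link with an alternating arborescent diagram, and for every arborescent link whose tree has no weight $0$ or $\pm1$.
For these links we give an explicit formula for the bridge number.
We also answer another of their questions: an arborescent link with non-zero determinant $\pi$-dominates only arborescent links.
Finally, we show that the bridge number is monotone under $\pi$-domination of knots if and only if the strong form of the meridional rank conjecture holds for all knots.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

This paper examines how the bridge number and the geometry of a link are recorded by its $\pi$-orbifold group, and how they behave under epimorphisms between such groups.

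Let $L$ be a link in $S^3$ with group $G(L)$ and $2$-fold branched cover $\Sigma_2(L)$.
The \emph{$\pi$-orbifold group} $G^\orb(L)$ is obtained from $G(L)$ by killing the squares of all meridians (see \cite{BoZi89}).
The images of the meridians in $G^\orb(L)$ are again called meridians.
Sending each of them to the generator defines a homomorphism $\nu\colon G^\orb(L)\to\Z/2\Z$ with kernel $\pi_1(\Sigma_2(L))$.
Following Boileau, Kitano, and Nozaki~\cite{BKN25}, we say that $L$ \emph{$\pi$-dominates} $L'$, and write $L\succeq L'$, when some epimorphism $\varphi\colon G^\orb(L)\to G^\orb(L')$ satisfies $\nu'\circ\varphi=\nu$.

Let $b(L)$ be the bridge number.
Let $m(L)$ and $m_2(L)$ be the least numbers of meridians generating $G(L)$ and $G^\orb(L)$, respectively.
Then
\begin{equation}\label{eq:chain}
m_2(L)\le m(L)\le b(L).
\end{equation}
The meridional rank conjecture of Cappell and Shaneson \cite[Problem~1.11]{Kir97} is the assertion that $m(L)=b(L)$.
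A link is \emph{arborescent} if $\Sigma_2(L)$ is a graph manifold, possibly reducible.
The following problems are posed in \cite{BKN25} for prime links, as Questions~8.4, 8.1, and 1.8.

\begin{question}\label{ques}
\begin{enumerate}[label=\textup{(\arabic*)}]
\item Is $m_2(L)=b(L)$?
\item Does $L\succeq L'$ imply $b(L)\ge b(L')$?
\item If $L$ is arborescent, $\det L\ne0$, and $L\succeq L'$, is $L'$ arborescent?
\end{enumerate}
\end{question}

In \cite{BKN25}, $m_2(L)$ is defined by means of arbitrary torsion elements, for a prime link with infinite $\pi$-orbifold group.
The two definitions agree for such links by \cite[Remark~8.5]{BKN25}.

We answer (3) completely, we answer (1) and (2) for two large classes of arborescent links, and we show that (1) and (2) are equivalent when asked for all knots.
We do not settle (1) and (2) for all links, or even for all arborescent links.

\subsection{The bridge number of arborescent links}

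Write $A_1+A_2$ for the sum of two tangles, $A^t$ for the reflection of a tangle in its $\NW$--$\SE$ diagonal, and $N(A)$ for the numerator closure (see Section~\ref{subsec:tangles}).
An \emph{expression} is a tangle diagram together with a way of building it from the crossings $[1]$ and $[-1]$ by sums and transpositions.
The closures of expressions are the \emph{arborescent diagrams}.

\begin{definition}\label{def:sn}
The \emph{effective slope} $s(A)\in\Q\cup\{\infty\}$ and the integer $n(A)\ge0$ of an expression $A$ are defined by the following rules, in which $\infty$ does not count as an integer.
\begin{enumerate}[label=(\arabic*)]
\item $s([\pm1])=\pm1$ and $n([\pm1])=0$.
\item $s(A^t)=1/s(A)$ and $n(A^t)=n(A)$.
\item If $s(A_1)$ or $s(A_2)$ is an integer, then
\[
s(A_1+A_2)=s(A_1)+s(A_2),\qquad n(A_1+A_2)=n(A_1)+n(A_2).
\]
\item If neither is an integer, then
\[
s(A_1+A_2)=\infty,\qquad n(A_1+A_2)=n(A_1)+n(A_2)+1.
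\]
\end{enumerate}
We put $\beta(A)=n(A)+1$ if $1/s(A)\in\Z$, which includes the case $s(A)=\infty$, and $\beta(A)=n(A)+2$ otherwise.
\end{definition}

An expression is \emph{positive} if it involves only the crossing $[1]$.
Up to mirror image, the closures of positive expressions are exactly the alternating arborescent diagrams.
The \emph{twisted} expressions, defined in Section~\ref{subsec:tangles}, describe the links associated to weighted planar trees with no weight equal to $0$ or $\pm1$.
Our main result is the following.

\begin{theorem}\label{thm:bridge}
Let $L=N(A)$, where $A$ is a positive or a twisted expression.
Then
\[
m_2(L)=m(L)=b(L)=\beta(A).
\]
In particular, the meridional rank conjecture and its $\pi$-orbifold form hold for every link with an alternating arborescent diagram.
\end{theorem}

For instance, $B=[3]^t+[2]^t$ has $(s,n)=(\infty,1)$, and $B^t+B$ has $(s,n)=(\infty,2)$.
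So the closure of $B^t+B$, the knot $10_{79}$, has three bridges.
The formula needs some hypothesis, since $[2]^t+[-3]^t$ has $\beta=2$ and closes up to the unknot.

For a tree $T$, let $P(T)$ be the least number of disjoint paths which cover its vertices.

\begin{corollary}\label{cor:tree}
Let $L$ be the link associated to a weighted planar tree $T$ all of whose weights have absolute value at least $2$.
Then $m_2(L)=m(L)=b(L)=P(T)+1$.
\end{corollary}

\begin{corollary}\label{cor:monotone}
Let $L'$ be a link as in Theorem~\ref{thm:bridge}.
Then $b(L)\ge b(L')$ for every link $L$ with $L\succeq L'$.
\end{corollary}

The closest earlier results are the following.
Boileau and Zieschang~\cite{BoZi85} treated Montesinos links.
Baader, Blair, and Kjuchukova~\cite{BBK21} used Coxeter quotients to treat, among others, the arborescent links of bipartite trees with even weights.
Baader, Blair, Kjuchukova, and Misev~\cite{BBKM23} proved the upper bound $b(L)\le P(T)+1$ for every weighted tree, and obtained equality for trees with many twigs.
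As observed in \cite[Section~8]{BKN25}, these results give $m_2=b$ for the links in question.
Corollary~\ref{cor:tree} imposes no condition on the shape of the tree or on the parity of the weights.
Alternating diagrams also allow the weights $0$ and $\pm1$, and then the upper bound $P(T)+1$ has to be improved.
For the meridional rank of other families, see \cite{RoZi87}, \cite{BJW18}, and the recent paper \cite{GGLW26}.

The principle of bounding the meridional rank by a representation which sends meridians to reflections is well known (see \cite{BBK21}, \cite{Cor14}).
We apply it to reflection groups which need not be Coxeter groups.
They are assembled from Fox colorings with values in a circle, whose relation to the slope of a tangle is the one used in \cite{KaLa04}.
The resulting count resembles the formula of Johnson and Leal Duarte~\cite{JoLD99} for the maximal nullity of a matrix whose graph is a tree.

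\subsection{Links dominated by an arborescent link}

Our second result answers Question~\ref{ques}(3), with no assumption of primeness.

\begin{theorem}\label{thm:arb}
Let $L$ be an arborescent link with $\det L\ne0$.
If $L\succeq L'$, then $L'$ is arborescent.
\end{theorem}

The assumption on the determinant cannot be dropped, because every link is $\pi$-dominated by a trivial link.
Theorem~\ref{thm:arb} comes from a statement about $3$-manifold groups.

\begin{theorem}\label{thm:graph}
Let $M$ be a graph manifold which is a rational homology $3$-sphere.
Let $Y$ be a closed orientable irreducible $3$-manifold which is not a graph manifold.
Then every homomorphism $\pi_1(M)\to\pi_1(Y)$ is trivial.
\end{theorem}

When all JSJ pieces of $Y$ are hyperbolic, this follows from \cite[Theorem~4.7]{BKN25}.
That argument requires abelian centralizers, and so does not allow Seifert pieces in $Y$.

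\subsection{Monotonicity of the bridge number}

It is shown in \cite[Lemma~8.7]{BKN25} that a positive answer to Question~\ref{ques}(1) gives one to Question~\ref{ques}(2).
The converse holds once composite knots are admitted.

\begin{theorem}\label{thm:equiv}
The following statements are equivalent.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $m_2(K)=b(K)$ for every knot $K$.
\item $b(J)\ge b(K)$ for all knots $J$ and $K$ with $J\succeq K$.
\end{enumerate}
In particular, \textup{(2)} implies the meridional rank conjecture for knots.
\end{theorem}

Consequences for symmetric unions are given in Section~\ref{sec:symmetric}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Meridians in the $\pi$-orbifold group}

The next lemma extends \cite[Remarks~8.5 and 8.6]{BKN25} to all links.

\begin{lemma}\label{lem:m2}
Every element of order $2$ in $G^\orb(L)\setminus\ker\nu$ is a meridian.
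Consequently, $L\succeq L'$ implies $m_2(L)\ge m_2(L')$.
\end{lemma}

\begin{proof}
Let $g$ be such an element.
The group of a split union is the free product of the groups of the two parts.
The group of a connected sum is their amalgam over the subgroup generated by a meridian.
An element of finite order is conjugate into a factor, so we may assume that $L$ is prime or the unknot.

It is enough to find a fixed point of $g$ in the universal cover of $\Sigma_2(L)$.
If $G^\orb(L)$ is infinite, this cover is contractible and Smith theory provides one.
If $G^\orb(L)$ is finite, then by the orbifold theorem \cite{BoPo01} it acts on $S^3$ as a subgroup of $SO(4)$, and $g$ has a fixed point unless $g=-I$.
If $g=-I$, the freely acting group $\ker\nu$ contains no involution, so it has odd order and is cyclic.
Then $L$ is the unknot or a $2$-bridge knot, and $G^\orb(L)$ is dihedral or of order $2$ (see \cite[Proposition~3.2]{BoZi89}).
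In these groups every element outside $\ker\nu$ is a meridian.

An epimorphism realizing $L\succeq L'$ sends each meridian to an element of order $2$ outside $\ker\nu'$.
This gives the last assertion.
\end{proof}

\subsection{Tangles}\label{subsec:tangles}

A tangle is drawn in a square and has four ends $\NW$, $\NE$, $\SW$, $\SE$.
The sum $A_1+A_2$ is formed by placing $A_2$ to the right of $A_1$ and joining the adjacent ends.
The transpose $A^t$ is the image of $A$ under the reflection in the plane which contains the $\NW$--$\SE$ diagonal and is perpendicular to the page.
The overstrand of the crossing $[1]$ joins $\SW$ to $\NE$, and that of $[-1]$ joins $\NW$ to $\SE$.
Both crossings are fixed by transposition.
For $w\ne0$, we write $[w]$ for the sum of $|w|$ copies of the crossing of the same sign as $w$.

The closure $N(A)$ joins $\NW$ to $\NE$ and $\SW$ to $\SE$.
The closure $D(A)$ joins $\NW$ to $\SW$ and $\NE$ to $\SE$, and is the mirror image of $N(A^t)$.
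The diagram of a positive expression is alternating, and a connected link projection carries exactly two alternating diagrams, which are mirror images.
This justifies the description of alternating arborescent diagrams given in the introduction.

\begin{definition}
An expression $A$ is \emph{twisted} if it is obtained from $[w]$, where $|w|\ge2$, by adding tangles $A_1^t,\dots,A_k^t$ one at a time on the left or on the right.
Here $k\ge0$, and $A_1,\dots,A_k$ are shorter twisted expressions.
\end{definition}

The tree of $A$ has a root of weight $w$ which is joined to the roots of the trees of $A_1,\dots,A_k$.
Up to a sign convention for the weights, this is the usual description of the link associated to a weighted planar tree (see \cite{BoSi16}).
We call $A_i$ \emph{open} if $s(A_i)\ne\infty$.

\begin{lemma}\label{lem:slopes}
\begin{enumerate}[label=\textup{(\arabic*)}]
\item A positive expression has effective slope in $[0,\infty]$.
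\item Let $A$ be twisted, and let $j$ be the number of open expressions among $A_1,\dots,A_k$.
Then $s(A_i^t)=0$ if $A_i$ is not open, and $0<|s(A_i^t)|<1$ if it is.
Moreover, $s(A)=\infty$ if $j\ge2$, $1<|s(A)|<\infty$ if $j\le1$, and
\[
n(A)=\sum_i n(A_i)+\max\{j-1,0\}.
\]
\item Positive and twisted expressions satisfy the following condition.
\begin{itemize}
\item[$(*)$] If a sum occurring in the expression has effective slope $0$, or $1/q$ for a non-zero integer $q$, then one of its two summands has effective slope $0$.
\end{itemize}
\end{enumerate}
\end{lemma}

\begin{proof}
Assertion (1) is clear.
We prove (2) by induction.
The effective slope of a partial sum is $w$ until the first open summand is added.
It is then a non-integer $w+r$ with $|r|<1$ until the second is added, and it is $\infty$ afterwards.
Rule (4) of Definition~\ref{def:sn} is used once for each open summand after the first.

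In particular, $(*)$ holds vacuously for twisted expressions.
In a positive expression, a finite effective slope of a sum is $s_1+s_2$ with $s_1,s_2\ge0$ and, say, $s_1\in\Z$.
If it is at most $1$, then $s_1=0$ or $s_2=0$.
\end{proof}

\section{Reflection colorings and the lower bound}\label{sec:lower}

\subsection{Colorings}

Let $U$ be a real vector space with a symmetric bilinear form, which may be indefinite or degenerate.
A vector $u$ with $(u,u)=1$ defines the reflection $r_u(v)=v-2(u,v)u$.
A \emph{coloring} of a link or tangle diagram assigns to each arc such a vector, defined up to sign.
At each crossing we require that the reflection in the color of the overarc exchange the colors of the two underarcs.
We always take $U$ to be the span of the colors, and call $\dim U$ the \emph{dimension} of the coloring.

\begin{lemma}\label{lem:rank}
If a diagram of $L$ has a coloring of dimension $d$, then $m_2(L)\ge d$.
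\end{lemma}

\begin{proof}
By the Wirtinger presentation, the coloring defines an action of $G^\orb(L)$ on $U$ in which every meridian acts as a reflection.
Suppose that $k$ meridians generate $G^\orb(L)$, and that they act as $r_{u_1},\dots,r_{u_k}$.
Let $U_0$ be the span of $u_1,\dots,u_k$.
Then $G^\orb(L)$ preserves $U_0$ and acts trivially on $U/U_0$.
For each color $u$, it follows that $-2u=r_u(u)-u$ lies in $U_0$.
Hence $U_0=U$ and $k\ge d$.
\end{proof}

Put $\T=\R/\Z$.
For $t\in\T$, let $u_t=\pm(\cos\pi t,\sin\pi t)$ in the Euclidean plane.
Then $r_{u_t}(u_{t'})=u_{2t-t'}$.

\begin{definition}
Let $A$ be a tangle diagram and let $z=(x,y)\in\T^2$.
A coloring of $A$ has \emph{type} $z$ if the span $P$ of the colors of the four ends embeds isometrically in the Euclidean plane in such a way that $\NW$, $\NE$, $\SW$, $\SE$ receive the colors $u_0$, $u_x$, $u_y$, $u_{x+y}$.
Its \emph{excess} is $\dim U-\dim P$.
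We let $e_A(z)$ be the largest excess of a coloring of type $z$, and put $e_A(z)=-\infty$ if there is none.
\end{definition}

Note that $\dim P=2$ if $z\ne0$, and $\dim P=1$ if $z=0$.
We have $e_{A^t}(x,y)=e_A(y,x)$, and the constant coloring gives $e_A(0)\ge0$.

\begin{lemma}\label{lem:glue}
Let $A=A_1+A_2$, and write $e_i=e_{A_i}$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $e_A(x_1+x_2,y)\ge e_1(x_1,y)+e_2(x_2,y)$.
\item Suppose that $x_1\ne0$ and $x_2\ne0$.
If $x\ne0$, or if $x=x_1+x_2=0$, then
\[
e_A(x,0)\ge e_1(x_1,0)+e_2(x_2,0)+1.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Take colorings of $A_1$ and $A_2$ of the given types.
The span $P_i$ of the end colors is positive definite, so we have an orthogonal decomposition $U_i=P_i\oplus U_i'$, where $\dim U_i'$ is the excess.
Suppose that $\widehat P$ is a space with a symmetric form which is spanned by isometric copies of $P_1$ and $P_2$, and that the colors of the ends to be joined agree in $\widehat P$.
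Then $A$ is colored in the orthogonal sum $\widehat P\oplus U_1'\oplus U_2'$, and the colors of its ends lie in $\widehat P$.

For (1), place $P_1$ and $P_2$ in the Euclidean plane, rotating the second by $\pi x_1$.
The coloring of $A$ has type $(x_1+x_2,y)$.
If $y=0$ and $x_1=-x_2\ne0$, then $\widehat P$ is a plane while the end colors span a line.
This gives the case $x=0$ of (2).

For $x\ne0$, let $\widehat P$ have a basis of unit vectors $a_0,a_1,a_2$ with
\[
(a_0,a_1)=\cos\pi x_1,\qquad (a_1,a_2)=\cos\pi x_2,\qquad (a_0,a_2)=\cos\pi x.
\]
Identify $P_i$ with the span of $a_{i-1}$ and $a_i$, so that the left ends of $A_i$ have color $a_{i-1}$ and the right ends have color $a_i$.
The coloring of $A$ has type $(x,0)$, and its end colors span a plane in the $3$-dimensional space $\widehat P$.
\end{proof}

\subsection{The induction}

For a slope $s=p/q$ in lowest terms, with $q\ge0$ and $\infty=1/0$, let
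\[
\ell_s=\{(pt,qt)\mid t\in\T\}\subset\T^2 .
\]
Two slopes $p/q$ and $p'/q'$ are \emph{neighbors} if $|pq'-p'q|=1$.
This happens exactly when the corresponding circles meet only in $0$.
The neighbors of $\infty$ are the integers, and those of $0$ are their reciprocals.

\begin{definition}
Let $A$ be an expression, put $s=s(A)$ and $n=n(A)$, and let $\sigma$ be a neighbor of $s$.
We consider the following properties of $A$.
\begin{itemize}
\item[$(\E)$] $e_A(z)\ge n$ for every non-zero $z\in\ell_s$.
\item[$(\E_\sigma)$] Either $e_A(0)\ge n$, or $e_A(z)\ge n-1$ for some non-zero $z\in\ell_\sigma$.
\end{itemize}
\end{definition}

Transposition preserves $(\E)$ and exchanges $(\E_\sigma)$ with $(\E_{1/\sigma})$.
The crossing $[\pm1]$ has a coloring of type $(\pm t,t)$ for every $t$, so it has $(\E)$.
An expression with $n=0$ has $(\E_\sigma)$ for every neighbor $\sigma$.

In the next two lemmas, $A$ is the sum of $A_1$ and $A_2$ in either order.
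We write $s_i=p_i/q_i$, $n_i$, $e_i$ for the data of $A_i$, and $s$, $n$ for those of $A$.

\begin{lemma}\label{lem:nonint}
Suppose that neither $s_1$ nor $s_2$ is an integer and that $A_1$ and $A_2$ have $(\E)$.
Then $A$ has $(\E)$.
It also has $(\E_\sigma)$ for every integer $\sigma$ such that
\[
\delta=p_1q_2+p_2q_1-\sigma q_1q_2\ne\pm1 .
\]
\end{lemma}

\begin{proof}
Here $s=\infty$ and $n=n_1+n_2+1$.
Since $s_i$ is not a neighbor of $\infty$, the circle $\ell_{s_i}$ contains a point $(x_i,0)$ with $x_i\ne0$.
So $(\E)$ follows from Lemma~\ref{lem:glue}(2).

The endomorphism of $\T^2$ given by
\[
(t_1,t_2)\mapsto(q_1t_1-q_2t_2,\ p_1t_1+p_2t_2-\sigma q_1t_1)
\]
has determinant $\delta$, so its kernel is non-trivial.
Hence there are points $z_i=(x_i,y)\in\ell_{s_i}$, not both zero, with $x_1+x_2=\sigma y$.
If $y\ne0$, both points are non-zero, and Lemma~\ref{lem:glue}(1) gives $e_A(\sigma y,y)\ge n-1$.
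If $y=0$, then $x_1=-x_2\ne0$, and Lemma~\ref{lem:glue}(2) gives $e_A(0)\ge n$.
\end{proof}

\begin{lemma}\label{lem:int}
Suppose that $s_1$ is an integer, that $A_1$ and $A_2$ have $(\E)$, and that each summand of integral effective slope has $(\E_\infty)$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $A$ has $(\E)$.
\item Let $\sigma$ be a neighbor of $s$, and suppose that $\sigma$ or $s_2$ is an integer.
If $A_1$ has $(\E_{\sigma-s_2})$ and $A_2$ has $(\E_{\sigma-s_1})$, then $A$ has $(\E_\sigma)$.
\end{enumerate}
\end{lemma}

In (2), the slopes $\sigma-s_2$ and $\sigma-s_1$ are neighbors of $s_1$ and $s_2$, respectively, because integral translations and negation preserve the relation of being neighbors.

\begin{proof}
Here $s=s_1+s_2$ and $n=n_1+n_2$.
We first show that
\begin{equation}\label{eq:shear}
e_A(x+s_1y,y)\ge n_1+e_2(x,y)\qquad\text{for all }(x,y)\ne0 .
\end{equation}
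If $y\ne0$, then $e_1(s_1y,y)\ge n_1$ by $(\E)$, and Lemma~\ref{lem:glue}(1) applies.
If $y=0$ and $e_1(0)\ge n_1$, it applies again.
In the remaining case, $(\E_\infty)$ provides $x_1\ne0$ with $e_1(x_1,0)\ge n_1-1$, and we use Lemma~\ref{lem:glue}(2).

The automorphism $(x,y)\mapsto(x+s_1y,y)$ of $\T^2$ carries $\ell_\tau$ onto $\ell_{\tau+s_1}$ for every slope $\tau$.
So \eqref{eq:shear} proves (1).

We turn to (2).
If $e_1(0)\ge n_1$ and $e_2(0)\ge n_2$, then $e_A(0)\ge n$.
If $e_2(0)<n_2$, then $e_2\ge n_2-1$ at some non-zero point of $\ell_{\sigma-s_1}$, and \eqref{eq:shear} gives $(\E_\sigma)$.
If $e_1(0)<n_1$ and $s_2$ is an integer, the same argument works with the summands exchanged.

It remains to treat the case where $e_1(0)<n_1$ and $\sigma$ is an integer.
There is a non-zero point $(x_1,y)\in\ell_{\sigma-s_2}$ with $e_1(x_1,y)\ge n_1-1$.
Put $x_2=\sigma y-x_1$.
Then $(x_2,y)$ is a non-zero point of $\ell_{s_2}$, so $e_2(x_2,y)\ge n_2$.
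If $y\ne0$, Lemma~\ref{lem:glue}(1) gives $e_A(\sigma y,y)\ge n-1$.
If $y=0$, Lemma~\ref{lem:glue}(2) gives $e_A(0)\ge n$.
\end{proof}

\begin{proposition}\label{prop:lower}
If $A$ is positive or twisted, then $N(A)$ has a coloring of dimension at least $\beta(A)$.
\end{proposition}

\begin{proof}
A coloring of $A$ of type $(0,y)$ is a coloring of $N(A)$.
If $s(A)$ is not a neighbor of $0$, then $\ell_{s(A)}\cap\ell_0$ contains a non-zero point, and $(\E)$ yields a coloring of dimension at least $n(A)+2$.
If $s(A)$ is a neighbor of $0$, either alternative in $(\E_0)$ yields one of dimension at least $n(A)+1$.
So we have to establish $(\E)$, and also $(\E_0)$ when it is defined.

\medskip
\noindent
(I) \emph{Positive expressions.}
Call a slope \emph{non-positive} if it is $\infty$ or a rational number $\le0$.
We show by induction that $A$ has $(\E)$, and has $(\E_\sigma)$ for every non-positive neighbor $\sigma$ of $s(A)$.
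This holds for $[1]$ and is preserved by transposition.
So let $A$ be a sum of $A_1$ and $A_2$.

Suppose that neither $s_1$ nor $s_2$ is an integer.
Then $p_i\ge1$, each $q_i$ is $0$ or at least $2$, and $\sigma$ is an integer $\le0$.
Therefore $\delta=0$ or $\delta\ge2$, and Lemma~\ref{lem:nonint} applies.

Suppose that $s_1$ is an integer.
If $s_2$ is not, then $s=p/q$ with $p\ge1$ and $q\ne1$.
Write $\sigma=-a/c$ with $a,c\ge0$.
The equation $pc+qa=1$ forces $c=1$, so $\sigma$ is an integer.
Thus $\sigma$ or $s_2$ is an integer in all cases.
The slopes $\infty$, $\sigma-s_1$, and $\sigma-s_2$ are non-positive, so Lemma~\ref{lem:int} applies.

\medskip
\noindent
(II) \emph{Twisted expressions.}
We show by induction that $A$ has $(\E)$, and has $(\E_0)$ if $s(A)=\infty$.
This suffices by Lemma~\ref{lem:slopes}(2).
By the induction hypothesis, each summand $A_i^t$ has $(\E)$, and has $(\E_\infty)$ if its effective slope is $0$.
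We check that every partial sum $B$ has $(\E)$, has $(\E_\infty)$ if $s(B)\in\Z$, and has $(\E_0)$ if $s(B)=\infty$.
For $B=[w]$ this follows from Lemma~\ref{lem:int}(1) and $n([w])=0$.
Let $B'$ be obtained from $B$ by adding $C=A_i^t$.

Suppose that $s(B)$ or $s(C)$ is an integer.
Then $B'$ has $(\E)$ by Lemma~\ref{lem:int}(1).
If $s(B')$ is an integer, so are $s(B)$ and $s(C)$, and Lemma~\ref{lem:int}(2) with $\sigma=\infty$ gives $(\E_\infty)$.
If $s(B')=\infty$, then $s(B)=\infty$ and $s(C)=0$, and Lemma~\ref{lem:int}(2) with $\sigma=0$ gives $(\E_0)$.

Otherwise we apply Lemma~\ref{lem:nonint} with $\sigma=0$.
We have $s(C)=p_2/q_2$ with $0<|p_2|<q_2$.
If $s(B)=\infty$, then $\delta=q_2\ge2$.
If not, then $s(B)=w+p'/q_1$ with $0<|p'|<q_1$, and
\[
|\delta|=|wq_1q_2+p'q_2+p_2q_1|\ge q_1+q_2>1 .
\]
This completes the induction.
\end{proof}

\section{Morse positions and the upper bound}\label{sec:upper}

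We count local maxima of the height function of $\R^3$ on links and tangles in Morse position.
A link with $k$ maxima has bridge number at most $k$.
A \emph{box} is the product of a horizontal disk and a vertical interval.

The boundary sphere of a tangle carries two standard circles.
The \emph{horizontal circle} separates $\NW,\NE$ from $\SW,\SE$, and the \emph{vertical circle} separates $\NW,\SW$ from $\NE,\SE$.
The \emph{outer ball} of $N(A)$ or $D(A)$ is the ball complementary to the tangle.
It contains the two closing arcs, and is a regular neighborhood of an arc $c$ joining them, which we call the \emph{core}.

\begin{definition}
For an expression $A$ with $n=n(A)$, we consider the following properties.
\begin{itemize}
\item[(S)] $A$ can be placed in the upper half-space, with its ends on the boundary plane, so that it has at most $n+2$ maxima.
\item[(V)] $A$ can be placed in a box with at most $n$ maxima, so that two ends lie on the top face, two lie on the bottom face, and the horizontal circle is a level circle on the side.
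\item[(M)] $N(A)$ has a Morse position with at most $n+1$ maxima in which the outer ball is a box, the closing arcs are two vertical segments, and the vertical circle of $A$ is a level circle on the side of the box.
\end{itemize}
We say that $A$ has (H) if $A^t$ has (V), and that $A$ has (M$'$) if $A^t$ has (M).
Thus (H) is (V) with the vertical circle in place of the horizontal one, and (M$'$) is (M) for $D(A)$ and the horizontal circle.
\end{definition}

We use three elementary remarks freely.
First, every mapping class of the $4$-punctured sphere is realized by a braid.
If it preserves a level circle and its two sides, it is realized by braids on the top and bottom faces of a box.
So these positions can be fitted together, with no new maxima, whenever the distinguished circles correspond.
Second, a position as in (V) can be turned upside down without changing the number of maxima, while one as in (S) has at most $n$ maxima after being turned upside down.
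Third, each of (V) and (H) implies (S), by bending the two upper ends down.

\begin{lemma}\label{lem:core}
Suppose that $N(A)$ has a Morse position with at most $n(A)+1$ maxima in which the core $c$ is monotone.
Then $A$ has \textup{(V)}.
In particular, \textup{(M)} implies \textup{(V)}.
\end{lemma}

\begin{proof}
Slide the upper end of $c$ up along the link until it reaches a maximum, and slide the lower end down to a minimum.
The arc $c$ follows the link and stays monotone.
Next raise this maximum above all other critical points, and lower this minimum below them, extending $c$ monotonically.
We may now regard $c$ as a monotone arc between the two poles of $S^3$.
The complement of a regular neighborhood of $c$ is a box, in which the link has at most $n(A)$ maxima.
All these moves are isotopies of the graph $N(A)\cup c$.
Hence the box contains the tangle $A$, and its level circles are meridians of $c$, that is, copies of the horizontal circle.

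In the position (M), the core is a level arc joining the two vertical segments, and a small tilt makes it monotone.
\end{proof}

\begin{proposition}\label{prop:upper}
Let $A$ be an expression satisfying the condition $(*)$ of Lemma~\ref{lem:slopes}, and let $s=s(A)$.
Then $A$ has \textup{(S)}.
Moreover, it has \textup{(H)} if $s\in\Z$, \textup{(V)} if $1/s\in\Z$, \textup{(M)} if $s=\infty$, and \textup{(M$'$)} if $s=0$.
Consequently, $b(N(A))\le\beta(A)$.
\end{proposition}

\begin{proof}
The last assertion follows by closing up the positions (S) and (V), which adds no maximum and one maximum, respectively.
The other assertions hold for a crossing, and together they are invariant under transposition.
By induction, we may assume that $A$ is the sum of $A_1$ and $A_2$ in some order, and that they hold for both summands.

\medskip
\noindent
(1) \emph{Property \textup{(M)} when $s=\infty$.}
Suppose first that neither $s_1$ nor $s_2$ is an integer.
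The sphere which separates $A_1$ from $A_2$ in $N(A)$ meets the outer ball in a disk.
This disk is bounded by the vertical circle and crosses each closing arc once.
Take the sphere to be a level.
Put $A_1$ above it in position (S), and put $A_2$ below it in position (S) turned upside down.
There are at most $(n_1+2)+n_2=n+1$ maxima, and a thin neighborhood of the disk is the required box.

Otherwise, we may assume that $s_1\in\Z$ and $s_2=\infty$.
Start from the position (M) of $N(A_2)$.
Insert $A_1$, in position (H), into the half of the box adjacent to the ends of $A_2$ to which $A_1$ is attached.
The result is $N(A)$ with at most $n_2+1+n_1=n+1$ maxima, and the other half of the box is its outer ball.

\medskip
\noindent
(2) \emph{Property \textup{(M$'$)} when $s=0$.}
By $(*)$, we have $s_1=s_2=0$.
Put $D(A_i)$ in position (M$'$).
After raising maxima and lowering minima away from the box, the middle disk of the box lies in a bridge sphere with at most $n_i+1$ bridges.
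We arrange that the ends $\NW,\NE$ of $A_i$ lie above this sphere.

The link $D(A)$ is the connected sum of $D(A_1)$ and $D(A_2)$ along the two closing arcs which face each other.
Form this sum at the points where those arcs cross the middle disks.
The two bridge spheres combine to a bridge sphere of $D(A)$ with at most $n_1+n_2+1$ bridges.
In the standard picture of $A$, let $\Pi$ be the plane containing the horizontal circles, completed by the point at infinity.
The two middle disks combine to the part of $\Pi$ outside the balls of $A_1$ and $A_2$.
So the new bridge sphere contains the disk in which $\Pi$ meets the outer ball of $D(A)$.
A thin neighborhood of this disk is the required box.

\medskip
\noindent
(3) \emph{Property \textup{(H)} when $s\in\Z$.}
Both $s_1$ and $s_2$ are integers, and we stack the two positions (H).

\medskip
\noindent
(4) \emph{Property \textup{(V)} when $1/s\in\Z$.}
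If $s=\infty$, this follows from (1) and Lemma~\ref{lem:core}.
Otherwise, by $(*)$ we may assume that $s_1=0$ and $s_2=s$.
So $A_1$ has (M$'$) and $A_2$ has (V).
The link $N(A)$ is obtained from $D(A_1)$ by replacing the contents of the outer ball with $A_2$, and the horizontal circles of the two summands correspond.
Insert $A_2$ in position (V) into the box of the position (M$'$) of $D(A_1)$.
This gives $N(A)$ with at most $n_1+1+n_2=n+1$ maxima.

Slide the ends of the core of $N(A)$ along the closing arcs until they reach $A_2$.
The core becomes a side of the square of $A_2$, running from an upper end to a lower end and crossing the horizontal circle once.
It can therefore be taken to descend along the side of the box, and Lemma~\ref{lem:core} gives (V).

\medskip
\noindent
(5) \emph{Property \textup{(S)}.}
If neither $s_1$ nor $s_2$ is an integer, then $s=\infty$ and (S) follows from (4).
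If $s_1\in\Z$, put $A_2$ in position (S), and hang $A_1$ in position (H) below the two ends to which it is attached.
There are at most $n_2+2+n_1=n+2$ maxima.
\end{proof}

\section{Proof of Theorem~\ref{thm:bridge} concerning the bridge number}

\begin{proof}[Proof of Theorem~\ref{thm:bridge}]
Proposition~\ref{prop:lower} and Lemma~\ref{lem:rank} give $\beta(A)\le m_2(L)$.
Lemma~\ref{lem:slopes}(3) and Proposition~\ref{prop:upper} give $b(L)\le\beta(A)$.
We conclude by \eqref{eq:chain}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tree}]
Choose a root of $T$ and write $L=N(A)$ with $A$ twisted.
We prove the following two statements by induction.
If $s(A)\ne\infty$, then $P(T)=n(A)+1$ and the root is an end of a path in some minimal cover.
If $s(A)=\infty$, then $P(T)=n(A)$ and there is no such cover.

Let $T_i$ be the tree of $A_i$, and let $j$ be the number of open $A_i$.
In a cover of $T$, the root is joined to at most two of the $T_i$.
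Joining it to $T_i$ can save one path if $A_i$ is open, and saves nothing otherwise.
Hence
\[
P(T)=\sum_iP(T_i)+1-\min\{j,2\}=\sum_in(A_i)+j+1-\min\{j,2\},
\]
and the root is an end of a path in some minimal cover exactly when $j\le1$.
Both statements now follow from Lemma~\ref{lem:slopes}(2).
The same lemma shows that $\beta(A)=P(T)+1$ in both cases.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:monotone}]
By \eqref{eq:chain}, Lemma~\ref{lem:m2}, and Theorem~\ref{thm:bridge}, we have
\[
b(L)\ge m_2(L)\ge m_2(L')=b(L').\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:arb} concerning dominated links}

A group is \emph{locally indicable} if each of its non-trivial finitely generated subgroups maps onto $\Z$.
The fundamental group of a compact orientable irreducible $3$-manifold with non-empty boundary has this property (see \cite{How82}).
In a group $\Gamma$, commutation generates an equivalence relation on $\Gamma\setminus\{1\}$, whose classes we call \emph{commutation classes}.

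\begin{lemma}\label{lem:classes}
Let $Y$ be a closed orientable irreducible $3$-manifold which is not a graph manifold.
Then every commutation class of $\pi_1(Y)$ lies in a locally indicable subgroup.
\end{lemma}

\begin{proof}
By geometrization, $Y$ has a hyperbolic JSJ piece, possibly $Y$ itself.
Shrink the hyperbolic pieces slightly so that they become disjoint.
The components of the rest of $Y$, which we call \emph{plain}, are irreducible and have non-empty incompressible boundary.
This decomposition gives an action of $\pi_1(Y)$ on a tree in which every edge joins a hyperbolic vertex to a plain vertex.
The stabilizers of two distinct edges at a hyperbolic vertex are distinct maximal parabolic subgroups, so they intersect trivially.
Therefore a non-trivial element fixes at most one plain vertex.

Let $g$ and $g'$ be non-trivial commuting elements.
If $g$ fixes a plain vertex, then $g'$ fixes the same vertex.
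So the class of $g$ lies in the fundamental group of a plain component, which is locally indicable.

If $g$ fixes a vertex but no plain one, then it fixes exactly one vertex, and it is a loxodromic element of that hyperbolic vertex group.
Then $g'$ is a loxodromic element of the same group with the same axis.
So the class of $g$ lies in an infinite cyclic group.

If $g$ fixes no vertex, then $g'$ acts on the axis of $g$ in the tree as a translation.
No non-trivial element fixes this axis pointwise.
Hence $g'$ has the same axis, and the class of $g$ again lies in an infinite cyclic group.
\end{proof}

Theorem~\ref{thm:graph} follows from Lemma~\ref{lem:classes} and the next proposition.

\begin{proposition}\label{prop:graph}
Let $M$ be a graph manifold which is a rational homology $3$-sphere.
Let $\Gamma$ be a group in which every commutation class lies in a locally indicable subgroup.
Then every homomorphism $\phi\colon\pi_1(M)\to\Gamma$ is trivial.
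\end{proposition}

\begin{proof}
The manifold $M$ is obtained by plumbing circle bundles over spheres along a forest (see \cite{Neu81} and \cite[Corollary~4.5]{BKN25}).
Let $V$ be its vertex set, and let $w_v$ be the Euler number at $v\in V$.
By \cite{Mum61}, $\pi_1(M)$ is generated by fibers $h_v$ for $v\in V$.
Fibers at adjacent vertices commute, and at each vertex we have a relation
\begin{equation}\label{eq:mumford}
h_v^{w_v}\prod_{u\sim v}h_u=1,
\end{equation}
where the product runs over the neighbors of $v$ in some order.
The abelianized relations form the plumbing matrix $Q$.
It presents $H_1(M;\Z)$, and so is non-singular.

Suppose that $S=\{v\in V\mid\phi(h_v)\ne1\}$ is non-empty.
Let $S_1,\dots,S_k$ be the vertex sets of the components of the subforest spanned by $S$.
The elements $\phi(h_v)$ with $v\in S_i$ lie in a single commutation class.
Hence the subgroup which they generate admits an epimorphism $\psi_i$ onto $\Z$.
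Define $\theta_i\in\Z^V$ by $\theta_i(v)=\psi_i(\phi(h_v))$ for $v\in S_i$, and $\theta_i(v)=0$ otherwise.
These $k$ vectors are non-zero and have disjoint supports, so they are linearly independent.

Let $R$ be the set of vertices outside $S$ which are adjacent to $S$.
If $v\in S_i$, then $\phi(h_u)=1$ for each neighbor $u\notin S_i$, so applying $\psi_i\circ\phi$ to \eqref{eq:mumford} gives $(Q\theta_i)(v)=0$.
If $v\notin S_i\cup R$, then $\theta_i$ vanishes at $v$ and at all its neighbors.
Thus every $Q\theta_i$ is supported on $R$.
Since $Q$ is non-singular, we obtain $k\le|R|$.

On the other hand, \eqref{eq:mumford} shows that a vertex of $R$ cannot have exactly one neighbor in $S$, so it has at least two.
Collapse each $S_i$ to a point and keep only the edges between $S$ and $R$.
The result is a forest with $k+|R|$ vertices and at least $2|R|$ edges.
Hence $|R|\le k-1$, which is a contradiction.
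\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:arb}]
The manifold $\Sigma_2(L)$ is a graph manifold and a rational homology sphere.
The $\pi$-domination restricts to an epimorphism $\pi_1(\Sigma_2(L))\to\pi_1(\Sigma_2(L'))$ (see \cite[Lemma~2.10]{BKN25}).
So $\pi_1(\Sigma_2(L))$ maps onto the fundamental group of each prime summand $Y$ of $\Sigma_2(L')$.
In particular, $Y$ is not $S^1\times S^2$, and hence is irreducible.
If $Y$ were not a graph manifold, its group would be non-trivial, contrary to Theorem~\ref{thm:graph}.
\end{proof}

\section{Applications to symmetric unions}\label{sec:symmetric}

We refer to \cite{Lam00} and \cite[Section~7]{BKN25} for the definition of a symmetric union $K$ and of its partial knot $K_D$.
An observation of Eisermann \cite[Theorem~3.3]{Lam00} shows that $K\succeq K_D$.
Boileau, Kitano, and Nozaki have since exhibited a ribbon knot which is not a symmetric union \cite{BKN26}.
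Our results give two further restrictions on partial knots.
The first strengthens \cite[Corollary~7.4]{BKN25}, which excludes only $\pi$-hyperbolic summands.

\begin{corollary}
Let $K$ be a symmetric union with partial knot $K_D$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item If $K$ is arborescent, then so is $K_D$.
\item If $K_D=N(A)$ for a positive or twisted expression $A$, then
\[
b(K)\ge m_2(K)\ge\beta(A)=b(K_D).
\]
\end{enumerate}
\end{corollary}

\begin{proof}
The determinant of a knot is odd, so (1) follows from Theorem~\ref{thm:arb}.
Assertion (2) follows from Lemma~\ref{lem:m2} and Theorem~\ref{thm:bridge}.
\end{proof}

\section{Monotonicity of the bridge number}\label{sec:monotone}

By Lemma~\ref{lem:m2}, every knot which $\pi$-dominates $K$ has at least $m_2(K)$ bridges.
This bound is attained up to an error of one.

\begin{proposition}\label{prop:dominate}
For every knot $K$, there is a knot $J$ with $J\succeq K$ and $b(J)\le m_2(K)+1$.
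\end{proposition}

\begin{proof}
Let $\mu_1,\dots,\mu_k$ be meridians generating $G^\orb(K)$, where $k=m_2(K)$.
Label the top ends of a braid on $2k+2$ strands by
\[
\lambda=(\mu_1,\mu_1,\dots,\mu_k,\mu_k,\mu_1,\mu_1),
\]
and propagate the labels by the Wirtinger rule.
Two adjacent strands with equal labels can pass together over any strand without changing any label.
When they pass together under a strand, their common label is conjugated by the label of that strand.

All meridians of $K$ are conjugate, and $\mu_1,\dots,\mu_k$ generate.
So for each $j\le k$ there is a pure braid $\gamma_j$ which turns the last pair of labels into $(\mu_j,\mu_j)$ and leaves the others unchanged.
After $\gamma_j$, the strands in positions $2j$ and $2k+1$ both carry $\mu_j$, and only complete pairs lie between them.
Move these pairs aside over the strand in position $2j$, cross the two strands once, move the pairs back, and apply $\gamma_j^{-1}$.
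The resulting braid preserves $\lambda$ and induces the transposition $(2j,\,2k+1)$.

The product of these $k$ braids preserves $\lambda$.
It permutes the positions $2,4,\dots,2k,2k+1$ cyclically and fixes the others.
Its plat closure $J$ is therefore a knot, with $b(J)\le k+1$.
The labels define an epimorphism $G^\orb(J)\to G^\orb(K)$ sending meridians to meridians, so $J\succeq K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equiv}]
If (1) holds and $J\succeq K$, then Lemma~\ref{lem:m2} gives $b(J)\ge m_2(J)\ge m_2(K)=b(K)$.

Conversely, suppose that $k=m_2(K)<b(K)$ for some knot $K$.
The group $G^\orb(K\sharp K)$ is the amalgam of two copies of $G^\orb(K)$ along a meridian.
After conjugation, we may assume that this meridian belongs to a generating set of $k$ meridians in each copy.
Thus $m_2(K\sharp K)\le2k-1$, and Proposition~\ref{prop:dominate} provides a knot $J\succeq K\sharp K$ with $b(J)\le2k$.
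Schubert's formula \cite{Sch54} gives $b(K\sharp K)=2b(K)-1\ge2k+1$, so (2) fails.

The last assertion follows from \eqref{eq:chain}.
\end{proof}

\end{document}
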